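\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{recollection}[definition]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\HT}{\mathsf{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Imp}{\mathsf{Imp}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\LEM}{\mathsf{LEM}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\Full}{\mathsf{Full}}
\newcommand{\Gel}{\mathsf{Gel}}
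\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\El}{\mathsf{El}}

\title{Collection and Smallness in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cumulative hierarchy on the first universe of homotopy type theory cannot be proved to satisfy either collection scheme of constructive set theory, even assuming propositional resizing and dependent choice. We also show that no universe can be proved to contain its own Dedekind reals, and that the structural collection axiom does not follow from excluded middle. Our countermodels keep the types of an ordinary higher topos and change only its universes. They adapt two devices of parametric cubical type theory: the conversion of relations into bridges, and the sub-universe of bridge-discrete types.
\end{abstract}

\section{Introduction}

This paper applies the relational view of universes taken by \emph{parametric type theory} to questions of size in \emph{homotopy type theory}. A univalent universe is closed under a list of type formers, and a good deal of set theory follows from that closure alone. Our concern is with what does not follow.

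The HoTT Book builds a cumulative hierarchy $V$ from a universe and shows that it satisfies extensionality, pairing, union, infinity, exponentiation, $\in$-induction, replacement, and bounded separation \citep[\S10.5]{hott}. Two schemes of the constructive set theory CZF \citep{aczel78} are missing from this list, \emph{strong collection} and \emph{subset collection}, and the notes to that chapter leave their status open. When the universe is impredicative, collection decides whether $V$ models the set theory IZF or only its weaker variant with replacement. A related question arises in analysis. The Dedekind reals, defined with the propositions of a universe, live in the next universe \citep[\S11.2]{hott}. In CZF, subset collection makes the reals a set, and one would like to know whether type theory can likewise make them small. Sheaf models do not settle these questions as they stand, because their standard universes contain power sets and inherit collection from the metatheory.

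Parametric cubical type theory \citep{ch19} equips types with \emph{bridges} in addition to paths. Its central theorem, \emph{relativity}, says that a bridge between two types is the same as a relation between them. The bridge belonging to a relation is called a $\Gel$-type. At the opposite extreme lie the \emph{bridge-discrete} types, which have no bridges beyond their paths and form a sub-universe. Cavallo and Harper refute excluded middle by setting the two against each other: the universe has many bridges, while the booleans have only trivial ones.

\paragraph{Theory}
We use these ideas to change the meaning of ``small.'' A relation may join types of very different sizes, so a universe may impose different size bounds at the two ends of a bridge. No type former is disturbed by the imbalance, but collection is. Alternatively, we may call a family of types small when its fiber at each point is bridge-discrete. Every proposition is then small, but a closed set containing a bridge with distinct endpoints is not. We carry out both constructions in higher toposes rather than in the operational semantics of Cavallo and Harper, which allows us to retain resizing and choice principles.

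\paragraph{Applications}
Write $V_n$ for the hierarchy built on the universe $\UU_n$. We prove the following for every $n$.
\begin{enumerate}
\item Collection in $V_n$ is unprovable for a fixed bounded formula, even with propositional resizing, a small type of all propositions, and dependent choice (Theorem~\ref{thm:collection}).
\item It is consistent that every proposition is equivalent to one in $\UU_n$, while neither the Dedekind reals nor the type of propositions is equivalent to a type in $\UU_n$ (Theorem~\ref{thm:reals}).
\item Subset collection in $V_n$ is unprovable, even with resizing into $\UU_n$ and dependent choice (Theorem~\ref{thm:subset}).
\item The structural collection axiom for $\UU_n$ is unprovable, even with excluded middle (Theorem~\ref{thm:structural}).
\end{enumerate}
The closest earlier work is a talk of \citet{swan19}, which announced failures of collection and fullness principles for the predicative theory. To our knowledge, the cases with resizing or excluded middle and the question about the reals have remained open.

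\paragraph{Outline}
We fix the type theory and the statements under study in Section~\ref{sec:theory} and recall its sheaf models in Section~\ref{sec:imports}. Section~\ref{sec:sub} explains how to replace the universes of a model. We construct replacements from $\Gel$-types in Section~\ref{sec:gel} and from bridge-discrete types in Section~\ref{sec:disc}. Section~\ref{sec:results} proves the four theorems, and Section~\ref{sec:related} compares them with earlier work.

\section{Type theory and set theory}
\label{sec:theory}

\subsection{Universes and axioms}

We write $\HT$ for intensional type theory with $\Sigma$-, $\Pi$-, and identity types, binary sums, $0$, $1$, $\mathbb{N}$, function extensionality, and univalent universes $\UU_0,\UU_1,\ldots$ \`a la Tarski. Each universe is closed under these formers, has a code in the next universe, and maps into the next by a lifting that preserves decoding. We leave decoding and lifting implicit. Each universe also has pushouts and W-types, which eliminate into every universe and whose computation rules hold up to a path. Truncations and set quotients are then definable \citep{rijke17}. The symbols $\exists$ and $\lor$ always denote the truncated connectives.

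\begin{definition}
A type $A$ is \emph{$n$-small} when $\sum_{X:\UU_n}(X\simeq A)$ is inhabited. By univalence, this type is a proposition. We write $\Omega_n$ for the type of propositions in $\UU_n$ and consider the following axioms, in which propositions and sets may come from any universe.
\begin{description}
\item[$\Res_n$.] Every proposition is $n$-small.
\item[$\Imp_n$.] The type $\Omega_n$ is $n$-small.
\item[$\DC$.] If $R$ is a proposition-valued relation on a set $A$ with $\forall a.\exists a'.R(a,a')$, then for each $a:A$ there exists $f:\mathbb{N}\to A$ with $f(0)=a$ and $\forall k.R(f(k),f(k+1))$.
\item[$\LEM$.] Every proposition is decidable.
\end{description}
\end{definition}

The axiom $\Res_0$ is propositional resizing as stated in \citep[Axiom 3.5.5]{hott}.

\begin{definition}
\label{def:reals}
The set $\mathbb{R}_n$ of \emph{Dedekind reals} consists of the pairs $L,U:\mathbb{Q}\to\Omega_n$ such that
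\begin{enumerate}
\item $\exists q.L(q)$ and $\exists q.U(q)$,
\item $L(q)\leftrightarrow\exists r>q.L(r)$ and $U(q)\leftrightarrow\exists r<q.U(r)$ for all $q$,
\item $\lnot(L(q)\land U(q))$ for all $q$,
\item $L(q)\lor U(r)$ for all $q<r$.
\end{enumerate}
\end{definition}

The next statement is the internal form of the collection axiom of algebraic set theory \citep{jm95}, which \citet{rs15} discuss for homotopy type theory.

\begin{definition}
The \emph{structural collection axiom} $\Coll_n$ says that for every set $A:\UU_n$ and family of merely inhabited sets $B:A\to\UU_{n+1}$, there exist a type $C:\UU_n$, a surjection $g:C\to A$, and a function $s:\prod_{c:C}B(g(c))$.
\end{definition}

\subsection{The cumulative hierarchy}

\begin{recollection}
\label{rec:V}
There is a set $V_n:\UU_{n+1}$ with a proposition-valued relation $\in$ such that
\begin{enumerate}
\item $\in$ is extensional and supports induction,
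\item for every $v:V_n$, the set $\El(v):=\sum_{w:V_n}(w\in v)$ is $n$-small,
\item for every $n$-small $A$ and $f:A\to V_n$, there is an element $\{f(a)\mid a:A\}$ of $V_n$ whose members are the $w$ with $\exists a.\,w=f(a)$.
\end{enumerate}
\end{recollection}
\begin{proof}
See \citep[\S10.5]{hott} for the higher inductive presentation, and \citep{gylterud18} for an equivalent construction from a W-type, which is available in $\HT$.
\end{proof}

When $P$ is a proposition, we write $\{v\mid P\}$ for the instance of (3) at the constant map $P\to V_n$ with value $v$. Unions, ordered pairs, cartesian products, numerals, and $\omega$ are defined in $V_n$ as usual.

\begin{definition}
\emph{Collection} for a formula $\varphi(x,y)$ of the language of set theory is the statement
\[
\forall a.\,\bigl(\forall x\in a.\exists y.\,\varphi(x,y)\bigr)\to\exists c.\forall x\in a.\exists y\in c.\,\varphi(x,y).
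\]
\emph{Strong collection} also requires $\forall y\in c.\exists x\in a.\,\varphi(x,y)$, and so implies collection. \emph{Subset collection} for $\psi(x,y,u)$ is the statement
\[
\forall a,b.\exists c.\forall u.\,\bigl(\forall x\in a.\exists y\in b.\,\psi\bigr)\to\exists d\in c.\,\bigl(\forall x\in a.\exists y\in d.\,\psi\bigr)\land\bigl(\forall y\in d.\exists x\in a.\,\psi\bigr).
\]
A relation $R\subseteq a\times b$ is \emph{total} when $\forall x\in a.\exists y\in b.\,\langle x,y\rangle\in R$. The statement $\Full(a,b)$ says that there is a set $c$ such that every total $R\subseteq a\times b$ includes a total relation belonging to $c$.
\end{definition}

\begin{lemma}
\label{lem:full}
A single instance of subset collection implies $\forall a,b.\,\Full(a,b)$.
\end{lemma}
\begin{proof}
This is standard. Let $\psi(x,y,u)$ be $y\in u\land\exists z.\,y=\langle x,z\rangle$, and apply subset collection to $a$ and $a\times b$. When $u$ is a total relation, the resulting $d\in c$ is a total relation included in $u$.
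\end{proof}

\section{Imports from higher topos theory}
\label{sec:imports}

Our metatheory is ZFC with arbitrarily large inaccessible cardinals. By a \emph{site} we mean a small ordinary category $\CC$ with a terminal object $\star$ and a Grothendieck topology in which no empty sieve covers. Its objects are called \emph{stages}. We write $\Sp$ for the $\infty$-category of spaces and $\Sh(\CC)$ for that of sheaves of spaces on $\CC$. The constant sheaf functor $\Delta:\Sp\to\Sh(\CC)$ preserves finite limits and is left adjoint to the functor $\Gamma$ given by $\Gamma X:=X(\star)$.

\begin{recollection}
\label{rec:model}
For any sequence $\kappa_0<\kappa_1<\cdots$ of sufficiently large inaccessibles, $\Sh(\CC)$ is presented by a model $\MM(\CC)$ of $\HT$. In this model the type formers have their $\infty$-categorical meanings, and $\UU_j$ classifies the relatively $\kappa_j$-compact maps. In particular,
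\begin{enumerate}
\item $\Res_0$ and $\Imp_0$ hold,
\item $\Delta K$ is $j$-small whenever $K$ is a $\kappa_j$-small space,
\item if the topology is trivial, a presheaf of sets $X$ is $j$-small at stage $c$ exactly when $|X(d)|<\kappa_j$ for every $d\to c$.
\end{enumerate}
\end{recollection}
\begin{proof}
The model, with resizing, is that of \citet[\S11]{shulman19}. For the comparison of its universes with the object classifiers of \citet[\S6.1.6]{lurie09}, see \citep{stenzel23}. Pushouts and W-types exist by \citep{ls20}. They have codes up to equivalence, which is all that $\HT$ asks, because relatively $\kappa_j$-compact maps are closed under them.
\end{proof}

We identify closed types with objects of $\Sh(\CC)$, and closed elements with elements at stage $\star$.

\begin{recollection}[Forcing]
Closed sets in $\MM(\CC)$ are ordinary sheaves of sets, and propositions at stage $c$ are the closed sieves on $c$. A proposition in context is valid when it is forced for every instance of the context at every stage. Forcing, written $c\Vdash P$, obeys the Kripke--Joyal clauses \citep[\S VI.7]{mm92}. In particular, $c\Vdash\lnot P$ when no $d\to c$ forces $P$. Disjunctions and existential statements forced at $c$ have witnesses on a cover of $c$, and hence at $c$ itself when only the maximal sieve covers $c$.
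\end{recollection}

\begin{recollection}[Descent]
\label{rec:descent}
For a space $K$, taking fibers at the points of $K$ is an equivalence from families over $\Delta K$ to functors $K\to\Sh(\CC)$ \citep[\S6.1.3]{lurie09}. Under this equivalence, $\Sigma$ and $\Pi$ over $\Delta K$ are colimit and limit over $K$. A proposition over $\Delta K$ is valid as soon as it is valid at each point of $K$.
\end{recollection}

\begin{lemma}
\label{lem:dc}
If the topology of $\CC$ is trivial, then $\MM(\CC)$ satisfies $\DC$.
\end{lemma}
\begin{proof}
Let $A$, $R$, and $a$ be given at stage $c$, with $c\Vdash\forall a.\exists a'.R(a,a')$. Every element of $A$ at $c$ has an $R$-successor at $c$. Choice in the metatheory gives a sequence of such elements starting from $a$. As $\mathbb{N}$ is a constant presheaf, this sequence is a function $\mathbb{N}\to A$ at stage $c$.
\end{proof}

\section{Sub-universes}
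\label{sec:sub}

The rules of $\HT$ say which types a universe must contain, but they do not require it to contain anything further. We may therefore cut a universe down by any predicate that the type formers preserve.

\begin{definition}
A proposition-valued predicate $G$ on a universe is \emph{stable} when the following are valid.
\begin{enumerate}
\item $G$ holds of $0$, $1$, and $\mathbb{N}$.
\item $G$ holds of the sums, identity types, and pushouts formed from types satisfying $G$.
\item If $G(A)$ and $\forall a:A.\,G(B(a))$, then $G$ holds of $\sum_A B$, $\prod_A B$, and $\mathsf{W}_A B$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:restriction}
A \emph{restriction} of $\MM(\CC)$ is a sequence of closed predicates $G_j:\UU_{j+1}\to\Omega_0$ such that, writing $\UU^G_j:=\sum_{A:\UU_{j+1}}G_j(A)$,
\begin{enumerate}
\item each $G_j$ is stable,
\item $\forall A:\UU_{j+1}.\,G_j(A)\to G_{j+1}(A)$ is valid,
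\item $G_{j+1}(\UU^G_j)$ is valid.
\end{enumerate}
\end{definition}

Since $\MM(\CC)$ satisfies $\Res_0$, we may regard any proposition-valued predicate as taking values in $\Omega_0$.

\begin{theorem}
\label{thm:restriction}
For every restriction $G$, there is a model $\MM(\CC)^G$ of $\HT$ with the same contexts, types, terms, and type formers as $\MM(\CC)$, in which the $j$th universe is $\UU^G_j$. If $\MM(\CC)$ satisfies $\DC$ or $\LEM$, then so does $\MM(\CC)^G$.
\end{theorem}
\begin{proof}
Decode an element of $\UU^G_j$ by decoding its first component, and fix closed terms witnessing the three conditions of Definition~\ref{def:restriction}. The new code for a compound type is its old code, paired with the witness of stability applied to the components. This operation commutes with substitution and decodes as before. The second condition provides the lifting, and the third provides a code for $\UU^G_j$ in $\UU^G_{j+1}$.

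Constructors and eliminators are those of $\MM(\CC)$. Truncation is built from these formers, so it too keeps its meaning. The projection $\UU^G_j\to\UU_{j+1}$ is an embedding, so $\UU^G_j$ is univalent. Finally, an instance of $\DC$ or $\LEM$ at types of $\UU^G_j$ is an instance of the same axiom at types of $\UU_{j+1}$.
\end{proof}

A type is thus $n$-small in $\MM(\CC)^G$ when it is equivalent to a type of $\UU_{n+1}$ satisfying $G_n$. The forcing clauses are unchanged. The object $V_n$ does change, but we never need to compute it: we use only Recollection~\ref{rec:V}, which holds in every model of $\HT$.

\begin{remark}
The HoTT Book uses universes \`a la Russell and judgmental computation rules for point constructors. Our theorems are stated for $\HT$ because that is the form in which we import the sheaf models. Theorem~\ref{thm:restriction} itself preserves every judgmental computation rule that the type formers satisfy in the original model.
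\end{remark}

\section{\texorpdfstring{$\Gel$}{Gel}-types}
\label{sec:gel}

Our first restriction needs only a single bridge. Let $\BB$ be the poset
\[
\bm{0}\longrightarrow\bm{x}\longleftarrow\bm{1}
\]
with the trivial topology; its terminal object is $\bm{x}$. A closed type of $\MM(\BB)$ is a span of spaces $X(\bm{0})\leftarrow X(\bm{x})\to X(\bm{1})$, which we read as a bridge between its two feet. Spaces over $A\times B$ are equivalent to functors $A\times B\to\Sp$, so bridges from $A$ to $B$ are the same as space-valued relations. This is the one-dimensional, external form of relativity \citep[\S9]{ch19}.

\begin{definition}
For $R:A\times B\to\Sp$, we write $\Gel(A,B,R)$ for the span $A\leftarrow\sum_{a,b}R(a,b)\to B$. We write $\partial_0$ and $\partial_1$ for the closed propositions forced only at $\bm{0}$ and only at $\bm{1}$ respectively.
\end{definition}

The endpoints of a bridge, unlike those of a path, need not have the same size. We can therefore bound one endpoint more tightly than the other.

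\begin{definition}
For $A:\UU_{j+1}$, let $\Lambda_j(A)$ be the proposition $\partial_0\to(A\text{ is $j$-small})$.
\end{definition}

\begin{theorem}
\label{thm:lopsided}
The sequence $\Lambda$ is a restriction, and $\MM(\BB)^\Lambda$ satisfies $\Res_0$, $\Imp_0$, and $\DC$. A closed set $X$ is $n$-small in $\MM(\BB)^\Lambda$ exactly when
\[
|X(\bm{0})|<\kappa_n\qquad\text{and}\qquad|X(\bm{1})|,\,|X(\bm{x})|<\kappa_{n+1}.
\]
\end{theorem}
\begin{proof}
We check Definition~\ref{def:restriction} internally. Each conclusion has the form $\partial_0\to\cdots$, so we may assume $\partial_0$, after which $\Lambda_j$ is simply $j$-smallness. This predicate is stable, because $\UU_j$ is closed under the type formers and the formers respect equivalence. It implies $(j+1)$-smallness. Moreover, $\UU^\Lambda_j\simeq\UU_j$ under the assumption $\partial_0$, and $\UU_j$ is $(j+1)$-small.

Every type that is $0$-small in $\MM(\BB)$ remains so in $\MM(\BB)^\Lambda$. Hence $\Res_0$ holds, and the new type of propositions, being equivalent to the old one, is $0$-small. We have $\DC$ by Lemma~\ref{lem:dc} and Theorem~\ref{thm:restriction}. The last claim follows from Recollection~\ref{rec:model}(3), applied at $\bm{x}$ with $j=n+1$ and at $\bm{0}$ with $j=n$.
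\end{proof}

\section{Bridge-discrete types}
\label{sec:disc}

Our remaining restrictions limit the way a small type may vary along a bridge. We use three sites.

\begin{definition}
\leavevmode
\begin{enumerate}
\item The \emph{Euclidean site} $\RR$ consists of the spaces $\mathbb{R}^m$ for $m\ge0$ and the continuous maps. A sieve covers when it contains a jointly surjective family of open embeddings.
\item The \emph{cubical site} $\square$ consists of the powers $\mathbf{I}^m$ of the poset $\mathbf{I}=\{0<1\}$ and the monotone maps, with the trivial topology.
\item The \emph{nominal site} $\NN$ is the opposite of the category of finite sets of names and injections. Every nonempty sieve covers.
\end{enumerate}
\end{definition}

On the first two sites, a \emph{bridge} in a closed type is an element at stage $\mathbb{R}$ or $\mathbf{I}$, and its \emph{endpoints} are its restrictions to $0$ and $1$. The category underlying the third site is that of the substructural bridge contexts of \citet[\S2]{ch19}, with the two endpoint constants removed.

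\begin{lemma}
\label{lem:sites}
On each of the three sites, $\Delta$ is fully faithful and preserves small limits. On $\square$ and $\NN$, the sheaf $\Delta K$ is the constant presheaf at $K$. The same is true on $\RR$ when $K$ is a set.
\end{lemma}
\begin{proof}
The topos $\Sh(\RR)$ is cohesive \citep[\S4.3]{schreiber13}, which includes the statement that $\Delta$ is fully faithful and has a left adjoint. Constant presheaves of sets on $\RR$ are sheaves because each $\mathbb{R}^m$ is connected.

For the other two sites, it suffices to show that constant presheaves are sheaves. Indeed, limits of sheaves are computed stagewise, and evaluating at $\star$ then gives $\Gamma\Delta K\simeq K$. There is nothing to check for $\square$. For $\NN$, we must see that each nonempty sieve on a set of names $\Phi$ is weakly contractible as a category. Regard its objects as injections $\Phi\to\Psi$ and fix one of them, $\Phi\to\Psi_0$. The endofunctor $\Psi\mapsto\Psi\sqcup_\Phi\Psi_0$ is joined by natural inclusions both to the identity and to the constant functor at $\Psi_0$, which gives a contraction.
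\end{proof}

For the remainder of this section, we work over one of these sites.

\begin{definition}
A closed type is \emph{$j$-discrete} when it is equivalent to $\Delta K$ for a $\kappa_j$-small space $K$. It is \emph{discrete} when it is $j$-discrete for some $j$.
\end{definition}

The following is the form of bridge-discreteness that we will use.

\begin{lemma}
\label{lem:bridges}
Every element of a discrete set, at any stage, is the restriction of a closed element. In particular, every bridge in a discrete set has equal endpoints.
\end{lemma}
\begin{proof}
If $\Delta K$ is a set, then so is $K\simeq\Gamma\Delta K$. Hence $\Delta K$ is a constant presheaf by Lemma~\ref{lem:sites}.
\end{proof}

\subsection{The discrete sub-universe}

\begin{lemma}
\label{lem:closed}
\leavevmode
\begin{enumerate}
\item The $j$-discrete types include $0$, $1$, and $\mathbb{N}$. They are closed under sums, identity types between closed elements, and pushouts along closed maps.
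\item If $A$ is $j$-discrete and $B$ is a family over $A$ with $B(a)$ $j$-discrete for every closed $a$, then $\sum_AB$, $\prod_AB$, and $\mathsf{W}_AB$ are $j$-discrete.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\kappa_j$ is inaccessible, $\kappa_j$-small spaces are closed under all these operations. Part (1) follows because $\Delta$ is fully faithful and preserves finite limits and all colimits.

For (2), write $A=\Delta K$. By descent and full faithfulness, $B$ is $\Delta\circ F$ for a functor $F:K\to\Sp$ with $\kappa_j$-small values. Then $\sum_AB\simeq\Delta(\operatorname{colim}F)$ and $\prod_AB\simeq\Delta(\lim F)$.

The W-type is the initial algebra of the functor $P(X):=\operatorname{colim}_{k\in K}\lim_{F(k)}X$. The same formula defines a functor $P_0$ on spaces, and $P\Delta\simeq\Delta P_0$. The adjunction $\Delta\dashv\Gamma$ therefore lifts to algebras. Explicitly, a $P$-algebra $X$ gives a $P_0$-algebra $\Gamma X$ by transposing
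\[
\Delta P_0\Gamma X\simeq P\Delta\Gamma X\to PX\to X,
\]
and algebra maps $\Delta W\to X$ correspond to algebra maps $W\to\Gamma X$. Thus $\Delta$ takes the initial $P_0$-algebra to the initial $P$-algebra.
\end{proof}

Let $S_j$ be the space of $\kappa_j$-small spaces and their equivalences; it is $\kappa_{j+1}$-small. The assignment $K\mapsto\Delta K$ is a map $S_j\to\Gamma\UU_{j+1}$, whose transpose we call $\iota_j:\Delta S_j\to\UU_{j+1}$.

\begin{lemma}
The map $\iota_j$ is an embedding.
\end{lemma}
\begin{proof}
By univalence, we must show that $(s=t)\to(\iota_j(s)\simeq\iota_j(t))$ is an equivalence for all $s,t:\Delta S_j$. By descent, it suffices to check this at points $K,K'$ of $S_j$. There both sides are discrete by Lemma~\ref{lem:closed}, so it suffices to check it after applying $\Gamma$. The result is the map from equivalences $K\simeq K'$ to equivalences $\Delta K\simeq\Delta K'$, which is an equivalence because $\Delta$ is fully faithful.
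\end{proof}

\begin{definition}
For $A:\UU_{j+1}$, let $\Disc_j(A)$ be the fiber of $\iota_j$ at $A$.
\end{definition}

This predicate is proposition-valued, and the sub-universe it defines is equivalent to $\Delta S_j$. Since $\Gamma\Delta S_j\simeq S_j$, it is valid of a closed type exactly when that type is $j$-discrete.

\begin{lemma}
\label{lem:disc-stable}
The predicate $\Disc_j$ is stable and implies $\Disc_{j+1}$. The sub-universe it defines satisfies $\Disc_{j+1}$.
\end{lemma}
\begin{proof}
Stability under $\Sigma$, $\Pi$, and $\mathsf{W}$ is a proposition in the context
\[
\textstyle\sum_{s:\Delta S_j}\bigl(\iota_j(s)\to\Delta S_j\bigr).
\]
This context is $(j+1)$-discrete by Lemma~\ref{lem:closed}. By descent, the proposition may be checked at closed elements, where it is Lemma~\ref{lem:closed}(2). For sums, identity types, and pushouts, the relevant contexts consist of two types, a type with two elements, and a span. These contexts are again discrete, and we conclude by Lemma~\ref{lem:closed}(1). The other two claims hold because $S_j$ is included in $S_{j+1}$ and is itself $\kappa_{j+1}$-small.
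\end{proof}

\subsection{Pointwise discreteness}

The propositions satisfying $\Disc_n$ are all decidable, so this sub-universe sees too few of the reals. On $\RR$ and $\square$ we can enlarge it to contain every proposition without admitting any new closed type. We use the fact that each stage $c$ of these two sites has a \emph{point} $\star\to c$.

\begin{lemma}
\label{lem:points}
On $\RR$ and $\square$, every closed proposition is either valid or empty. A proposition $P$ at stage $c$ satisfies $c\Vdash\lnot\lnot P$ exactly when its restriction to every point of $c$ is valid.
\end{lemma}
\begin{proof}
If a closed proposition is forced at some stage, then restricting to a point of that stage shows it is valid. If it is forced nowhere, it is empty.

Suppose $c\Vdash\lnot\lnot P$. The restriction of $P$ to a point of $c$ is a closed proposition that is not empty, so it is valid. Conversely, suppose $P$ is valid at every point of $c$. Then no $d\to c$ forces $\lnot P$, because $d$ has a point.
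\end{proof}

\begin{lemma}
\label{lem:notnot-stable}
On $\RR$ and $\square$, the predicate $\lnot\lnot\Disc_n$ is stable and holds of every proposition.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:points}, a type at stage $c$ satisfies this predicate exactly when its restriction to each point of $c$ is $n$-discrete.

Suppose $c$ forces $\lnot\lnot\Disc_n(A)$ and $\forall a:A.\,\lnot\lnot\Disc_n(B(a))$. Let $p$ be a point of $c$, and write $A_p$ and $B_p$ for the restrictions. Then $A_p$ is $n$-discrete. For every closed $a:A_p$ we have $\star\Vdash\lnot\lnot\Disc_n(B_p(a))$, so $B_p(a)$ is $n$-discrete as well. By Lemma~\ref{lem:closed}(2), the $\Sigma$-, $\Pi$-, and W-types of $A_p$ and $B_p$ are $n$-discrete. These are the restrictions to $p$ of the corresponding types for $A$ and $B$, because type formers commute with substitution. The remaining formers are handled in the same way by Lemma~\ref{lem:closed}(1).

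Finally, a proposition restricts at each point to $0$ or $1$, both of which are $n$-discrete.
\end{proof}

\begin{theorem}
\label{thm:discrete}
Fix $n$, and define sequences $D$ and $E$ by
\[
D_j:=\begin{cases}\Disc_j&j\le n,\\ \top&j>n,\end{cases}
\qquad\qquad
E_j:=\begin{cases}\Disc_j&j<n,\\ \lnot\lnot\Disc_n&j=n,\\ \top&j>n.\end{cases}
\]
Then $D$ is a restriction of $\MM(\NN)$, and $E$ is a restriction of both $\MM(\RR)$ and $\MM(\square)$. The models $\MM(\RR)^E$ and $\MM(\square)^E$ satisfy $\Res_n$, and every closed type that is $n$-small in either of them is discrete.
\end{theorem}
\begin{proof}
The conditions of Definition~\ref{def:restriction} follow from Lemmas~\ref{lem:disc-stable} and~\ref{lem:notnot-stable}, together with the implication $\Disc_n\to\lnot\lnot\Disc_n$. By $\Res_0$ in the original model, every proposition is equivalent to one in $\UU_{n+1}$, and the latter satisfies $E_n$ by Lemma~\ref{lem:notnot-stable}. A closed type satisfying $\lnot\lnot\Disc_n$ satisfies $\Disc_n$ by Lemma~\ref{lem:points}.
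\end{proof}

\section{Independence results}
\label{sec:results}

We now put the restricted models to use. Each principle shown unprovable below holds in the classical model in spaces, so each is in fact independent. Throughout, $n$ is arbitrary, and $V_n$, $\mathbb{R}_n$, $\Omega_n$, and $n$-smallness are interpreted in the restricted model under discussion. We write $v|_d$ for the restriction of an element $v$ to a stage $d$, or along a map $d$.

\subsection{Collection}

The idea is to form a set that has $\kappa_n$ members at one end of a bridge and a single member at the other. We then ask for witnesses with decidable equality, which prevents them from shrinking in the same way. Define the bounded formula
\[
\varphi(x,y)\;:=\;\bigl(\forall v,v'\in y.\;v=v'\lor v\ne v'\bigr)\;\land\;\bigl(\forall u\in x.\exists v\in y.\forall w\in u.\;w=v\bigr).
\]

\begin{theorem}
\label{thm:collection}
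The theory $\HT+\Res_0+\Imp_0+\DC$ does not prove that $V_n$ satisfies collection for $\varphi$. In particular, it does not prove that $V_n$ satisfies strong collection.
\end{theorem}
\begin{proof}
We work in the model $\MM(\BB)^\Lambda$ of Theorem~\ref{thm:lopsided} and write $\kappa:=\kappa_n$.

We begin by copying the ordinals below $\kappa$ into $V_n$. For $\beta<\kappa$, the constant presheaf $\Delta\beta$ is $n$-small, and a map out of it is a $\beta$-indexed family of closed elements. By recursion in the metatheory, we may therefore define closed elements
\[
\check\beta:=\{\check\gamma\mid\gamma:\Delta\beta\}.
\]
We claim that no stage forces $\check\gamma=\check\beta$ when $\gamma<\beta$, and argue by induction on $\beta$. Such a stage would force $\check\gamma\in\check\gamma$, hence $\check\delta=\check\gamma$ for some $\delta<\gamma$, contrary to the induction hypothesis. It follows that equality between members of any $\check\alpha$ is decidable.

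Next, for $\beta<\kappa$ and $\alpha\in I:=\kappa\setminus\{0\}$, define closed elements
\[
u_\beta:=\{\check\beta\mid\partial_1\},\qquad x_\alpha:=\{u_\beta\mid\beta:\Delta\alpha\}.
\]
The statement $\varphi(x_\alpha,\check\alpha)$ is valid: we have just checked its first conjunct, and in the second we take $v=\check\beta$ for $u=u_\beta$.

At stage $\bm{0}$, each $u_\beta$ is empty, so $x_\alpha|_{\bm{0}}=\{\varnothing\}$ for every $\alpha\in I$. Consider the bridge given by the full relation between a point and $I$,
\[
J:=\Gel(1,I,\top)=\bigl(1\longleftarrow I\xrightarrow{\ \mathrm{id}\ }I\bigr).
\]
Because the $x_\alpha$ agree at $\bm{0}$, the assignment $\alpha\mapsto x_\alpha$ defines a map of presheaves $f:J\to V_n$. By Theorem~\ref{thm:lopsided}, $J$ is $n$-small. We may thus form
\[
a:=\{f(j)\mid j:J\}.
\]
At any stage, each member of $a$ is the restriction of some $x_\alpha$. Hence $\forall x\in a.\exists y.\,\varphi(x,y)$ is valid.

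Suppose that collection for $\varphi$ is valid. Then there is a closed $c:V_n$ with $\bm{x}\Vdash\forall x\in a.\exists y\in c.\,\varphi(x,y)$. The closed set $X:=\El(\bigcup c)$ is $n$-small, so $|X(\bm{0})|<\kappa$. Choose a cardinal $\alpha$ with $|X(\bm{0})|<\alpha<\kappa$, and then a closed $y$ with $\bm{x}\Vdash y\in c\land\varphi(x_\alpha,y)$. For each $\beta<\alpha$, the second conjunct of $\varphi$ provides a closed $v_\beta$ such that
\[
\bm{x}\Vdash v_\beta\in y\;\land\;\forall w\in u_\beta.\;w=v_\beta.
\]
Since $\bm{1}\Vdash\check\beta\in u_\beta$, we have $v_\beta|_{\bm{1}}=\check\beta|_{\bm{1}}$.

Let $\beta,\gamma<\alpha$ be distinct. The elements $v_\beta$ and $v_\gamma$ differ at $\bm{1}$, so $\bm{x}$ does not force them to be equal. By the first conjunct of $\varphi$, it forces $v_\beta\ne v_\gamma$, and therefore $v_\beta|_{\bm{0}}\ne v_\gamma|_{\bm{0}}$. Thus $\beta\mapsto v_\beta|_{\bm{0}}$ is an injection of $\alpha$ into $X(\bm{0})$, which contradicts the choice of $\alpha$.
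\end{proof}

In this model, $\Res_0$ and $\Imp_0$ give $V_n$ full separation and power sets. Every $V_n$ therefore models IZF with replacement in place of collection, and none models IZF. Excluded middle cannot be added to the theorem, since classical set theory derives collection from replacement.

\subsection{The Dedekind reals}

Here the argument follows the refutation of excluded middle in \citep[\S11.4]{ch19}: a set containing a bridge between distinct elements cannot be discrete.

\begin{theorem}
\label{thm:reals}
The theory $\HT+\Res_n$ has a model that validates the negation of each of the following.
\begin{enumerate}
\item $\mathbb{R}_n$ is $n$-small.
\item $\Omega_n$ is $n$-small.
\item $V_n$ satisfies $\Full(\omega,2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the model $\MM(\RR)^E$ of Theorem~\ref{thm:discrete}. The three statements are closed propositions, so by Lemma~\ref{lem:points} it suffices to show that none is valid. For an open set $W\subseteq\mathbb{R}$, let $[W]$ be the closed sieve of maps $f:\mathbb{R}^m\to\mathbb{R}$ whose image lies in $W$. By $\Res_n$, this is an element of $\Omega_n$ at stage $\mathbb{R}$.

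For (1) and (2), note that $\mathbb{Q}$ is a constant sheaf. We may therefore define, at stage $\mathbb{R}$,
\[
L(q):=[(q,\infty)],\qquad U(q):=[(-\infty,q)].
\]
We check Definition~\ref{def:reals} at an arbitrary $f:\mathbb{R}^m\to\mathbb{R}$. The first condition holds because $f$ is locally bounded. For the second, $f>q$ everywhere exactly when each point has a neighborhood on which $f>r$ for some rational $r>q$, and dually for upper bounds. The third holds because stages are nonempty. The fourth holds because $\{f>q\}$ and $\{f<r\}$ form an open cover when $q<r$.

Thus $(L,U)$ is a bridge in $\mathbb{R}_n$, and $L(1/2)$ is a bridge in $\Omega_n$. The latter is false at $0$ and true at $1$, so both bridges have distinct endpoints. By Lemma~\ref{lem:bridges}, neither $\mathbb{R}_n$ nor $\Omega_n$ is discrete. By Theorem~\ref{thm:discrete}, neither is $n$-small.

For (3), enumerate the pairs of rationals $q<r$ as $(q_k,r_k)_{k\in\mathbb{N}}$, and set $W_{k,0}:=(q_k,\infty)$ and $W_{k,1}:=(-\infty,r_k)$. At stage $\mathbb{R}$, define
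\[
R:=\bigl\{\langle k,i\rangle\bigm|(k,i,\_):\textstyle\sum_{k:\mathbb{N}}\sum_{i:2}[W_{k,i}]\bigr\}.
\]
This relation is total, since $W_{k,0}\cup W_{k,1}=\mathbb{R}$.

Suppose $\Full(\omega,2)$ is valid. Only the maximal sieve covers $\star$, so there is a closed witness $c$. Applying it to $R$, we obtain an open embedding $g:\mathbb{R}\to\mathbb{R}$ and an element $t$ at its domain, forced to be a total relation with $t\in c$ and $t\subseteq R|_g$. The set $\El(c)$ is closed and $n$-small, hence discrete. By Lemma~\ref{lem:bridges}, $t$ is the restriction of a closed element $t_0$. Restricting to a point shows that $t_0$ is total.

Choose $k$ such that $q_k$ and $r_k$ both lie in the image of $g$. There is some $i$ with $\star\Vdash\langle k,i\rangle\in t_0$. As $t\subseteq R|_g$, the image of $g$ then lies in $W_{k,i}$. But $W_{k,0}$ omits $q_k$ and $W_{k,1}$ omits $r_k$, a contradiction.
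\end{proof}

Propositional resizing implies $\Imp_n$ for every $n\ge1$, because it makes $\Omega_n$ equivalent to $\Omega_0$ (see \citealp{escardo19}). The case $n=0$ of Theorem~\ref{thm:reals} shows that it does not imply $\Imp_0$.

\subsection{Subset collection}

Theorem~\ref{thm:reals} and Lemma~\ref{lem:full} already show that subset collection is unprovable. That argument depends on a failure of countable choice, which would imply $\Full(\omega,2)$. To retain dependent choice, we replace the real line with two bridges meeting at an endpoint.

\begin{theorem}
\label{thm:subset}
The theory $\HT+\Res_n+\DC$ has a model in which $V_n$ satisfies the negation of an instance of subset collection.
\end{theorem}
\begin{proof}
The model $\MM(\square)^E$ satisfies $\Res_n$ by Theorem~\ref{thm:discrete}, and $\DC$ by Lemma~\ref{lem:dc} and Theorem~\ref{thm:restriction}. By Lemmas~\ref{lem:full} and~\ref{lem:points}, it suffices to show that $\forall a.\,\Full(a,2)$ is not valid.

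For a monotone map $h:\mathbf{I}^m\to\mathbf{I}$, let $[h=0]$ be the sieve of maps on whose image $h$ vanishes. At stage $\mathbf{I}$, with coordinate $z$, set $a:=\{\varnothing\mid[z=0]\}$. Suppose that $c$ witnesses $\Full(a,2)$ at this stage.

Let $m:\mathbf{I}^2\to\mathbf{I}$ be the map $(x,y)\mapsto\min(x,y)$. Then
\[
[m=0]=[x=0]\lor[y=0].
\]
Indeed, if the minimum of two monotone maps on a cube vanishes, then one of them vanishes at the top vertex, and hence everywhere. It follows that
\[
R:=\{\langle\varnothing,0\rangle\mid[x=0]\}\;\cup\;\{\langle\varnothing,1\rangle\mid[y=0]\}
\]
is a total relation from $a|_m$ to $2$ at stage $\mathbf{I}^2$. We therefore have an element $t$ at this stage, forced to be a total relation with $t\in c|_m$ and $t\subseteq R$.

Consider the two edges $e_0(s):=(s,0)$ and $e_1(s):=(0,s)$. Both $me_0$ and $me_1$ are constant at $0$. Hence $t|_{e_0}$ and $t|_{e_1}$ are bridges in the closed $n$-small set $\El(c|_0)$, which is discrete. By Lemma~\ref{lem:bridges}, both are restrictions of their common endpoint $t_0:=t|_{(0,0)}$.

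The relation $t_0$ is total on $a|_0=\{\varnothing\}$, so $\star\Vdash\langle\varnothing,i\rangle\in t_0$ for some $i\in\{0,1\}$. Then $\mathbf{I}\Vdash\langle\varnothing,i\rangle\in R|_{e_i}$. For either value of $i$, this says that the coordinate $s$ vanishes on all of $\mathbf{I}$, which is false.
\end{proof}

\subsection{Structural collection}

Excluded middle yields collection in $V_n$ by bounding the ranks of witnesses. An arbitrary large set comes with no such ranking, and fresh names show that nothing can take its place.

\begin{theorem}
\label{thm:structural}
The theory $\HT+\LEM$ does not prove $\Coll_n$, even for $A=\mathbb{N}$.
\end{theorem}
\begin{proof}
We use the model $\MM(\NN)^D$ of Theorem~\ref{thm:discrete}. Every nonempty sieve of $\NN$ covers, so every closed sieve is empty or maximal. Hence $\LEM$ holds.

Let $\mathbb{A}$ be the sheaf of names, given by $\mathbb{A}(\Phi):=\Phi$ \citep[\S6.3]{pitts13}. For $k:\mathbb{N}$, let $B(k)$ be the set of injections $\mathsf{Fin}(k)\to\mathbb{A}$. Its elements at stage $\Phi$ are the lists of $k$ distinct names from $\Phi$. This family is $(n+1)$-small because $D_{n+1}=\top$. Each $B(k)$ is merely inhabited, because extending a stage by $k$ fresh names generates a cover.

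Suppose $\Coll_n$ holds for this family. Then at some stage $\Phi$ we have $C:\UU^D_n$, a surjection $g:C\to\mathbb{N}$, and $s:\prod_{c:C}B(g(c))$. By Lemma~\ref{lem:sites}, $\UU^D_n\simeq\Delta S_n$ is a constant presheaf, so $C$ is the restriction of a constant presheaf $\Delta K$.

Set $k:=|\Phi|+1$. By surjectivity, at some extension of $\Phi$ there is an element $c:C$ with $g(c)=k$. Both $C$ and $\mathbb{N}$ are constant presheaves, so this element and this equation are already present at $\Phi$. Then $s(c)$ is a list of $|\Phi|+1$ distinct names from $\Phi$, which is impossible.
\end{proof}

\section{Related and future work}
\label{sec:related}

\paragraph{Sets in homotopy type theory}
The interpretation of \citet{aczel78} validates both collection schemes by reading existence as an untruncated $\Sigma$-type. \citet{gylterud18} relates that interpretation to the hierarchy of the HoTT Book, and \citet{rs15} examine the corresponding structural axioms.

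\citet{swan19} announced that collection, fullness, and covering principles fail in cubical sets constructed over a metatheory with Brouwer's continuity principle. We know this work only as a talk and describe it from memory. We regard the unprovability of those principles in the bare predicative theory as his result. What we add is their unprovability with resizing and dependent choice, the failure of bounded collection in a hierarchy with power sets, the classical case of the structural axiom, and the theorem on the Dedekind reals. Other independence results for homotopy type theory include those for countable choice \citep{cmr17} and for resizing itself \citep{uemura19}.

\paragraph{Constructive set theory}
Our theorems have well-known counterparts in set theory. \citet{fs85} separate collection from replacement over intuitionistic set theory, and \citet{lubarsky05} separates subset collection from exponentiation. \citet{lr08} show that exponentiation does not make the Dedekind reals a set; the use of the generic real over $\mathbb{R}$ for this purpose is theirs. Theorem~\ref{thm:structural} adapts the familiar failure of collection in permutation models with a proper class of atoms. These results do not by themselves decide the questions for type theory, where a proof about $V_n$ may use univalence, higher inductive types, and all the larger universes.

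\paragraph{Parametric type theory}
We take relativity, $\Gel$-types, and the bridge-discrete sub-universe from \citet{ch19}, whose $\Gel$-types build on \citet{bcm15}. The interpretation of a universe by discrete objects appears earlier in the reflexive graph model of \citet{agj14}. Univalent models in spans are among the inverse diagram models of \citet{shulman15}, and the Euclidean topos is studied type-theoretically by \citet{shulman18}. Cavallo and Harper treat the discrete types as a convenient fragment of a larger universe. We let such a fragment serve as the universe itself, which requires closure under pushouts and W-types with unrestricted elimination. The pointwise condition of Lemma~\ref{lem:notnot-stable} provides that closure while admitting every proposition.

\paragraph{Future work}
The endpoints of the model in Section~\ref{sec:gel} are classical, so it does not validate the negation of collection. We do not know whether that negation is consistent with $\HT+\Res_0+\Imp_0$. Nor have we determined whether strong collection in $V_n$ implies subset collection over $\HT$; the set-theoretic results suggest that it does not.

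\end{document}
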